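\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\bS}{\mathbb S}
\newcommand{\bG}{\mathbb G}
\newcommand{\bA}{\mathbb A}
\newcommand{\cK}{\mathcal K}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\Uad}{\mathcal U_{ad}}
\newcommand{\e}{\varepsilon}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fl}{\mathfrak l}
\newcommand{\one}{\mathbf 1}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}
\title{Forward-backward SDEs coupled through the law of their paths.\\ A global stochastic maximum principle without well-posedness}
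\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent\textbf{Abstract}. We study the optimal control of a mean-field forward-backward stochastic differential equation (FBSDE) in which every coefficient may depend on the joint law of the entire paths of the solution $(X,Y,Z)$ and of the control. We prove a maximum principle of Peng's type. The control domain is an arbitrary subset of a Euclidean space, the diffusion coefficient is controlled, and the forward equation may anticipate the law of both the forward and the backward components. We assume no monotonicity, no smallness and no uniqueness for the state equation. The proof rests on the fact that the linearized equation is always of Fredholm type. The multiplier of the cost equals one if the homogeneous variational equation has only the zero solution, and an example shows that otherwise it can be forced to vanish. For convex control domains we obtain a first order version, which contains the maximum principle of Buckdahn, Li, Li and Xing and is sufficient under convexity assumptions.

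\section{Introduction}

For a convex control domain, a stochastic maximum principle (SMP) follows from a first order expansion of the cost. For a general domain and a controlled diffusion coefficient, Peng \cite{P} showed that a second order term appears. Yong \cite{Y} obtained conditions with multipliers for coupled FBSDEs. Hu \cite{Hu} found the global SMP for recursive costs, in which the variable $z$ of the Hamiltonian is shifted. It was extended to fully coupled systems, under conditions ensuring well-posedness, by Hu, Ji and Xue \cite{HJX}.

For mean-field SDEs, Peng's principle is due to Buckdahn, Djehiche and Li \cite{BDL} and to Buckdahn, Li and Ma \cite{BLM}; see also Spille and Stannat \cite{SS}. Hao and Meng \cite{HM} and Buckdahn, Li, Li and Wang \cite{BLLW} treated decoupled mean-field FBSDEs depending on the current marginal law. Guatteri, Masiero and Wessels \cite{GMW} treated forward equations depending on a distributed delay and on its expectation. For convex domains, S{\o}jmark and Zhang \cite{SZ} considered fully coupled systems under smallness conditions. Hafsi, Mekkaoui and Pham \cite{HMP} considered, again for convex domains, forward equations depending on finitely many past values and their joint law, which produces jumps in the adjoint process.

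The closest work to ours is that of Buckdahn, Li, Li and Xing \cite{BLLX}, who introduced FBSDEs depending on the law of whole trajectories. They proved existence, without uniqueness, for systems fully coupled through this law. Their SMP \cite[Theorem 5.2]{BLLX} concerns a narrower class:
\begin{itemize}
\item[(a)] the control domain is convex;
\item[(b)] the control acts only through the law, and the law of $Z$ does not appear;
\item[(c)] the derivatives with respect to the law, which are measures in time, have bounded densities;
\item[(d)] at time $t$ the forward equation sees only $P_{(X_{\cdot\wedge t},v)}$ and the backward equation only $P_{(X,Y_{\cdot\vee t},v)}$, so that they can be solved uniquely, one after the other.
\end{itemize}
We remove all four restrictions. Our state equation is
\begin{equation}\label{state}
\left\{\begin{aligned}
dX_t&=b(t,X_t,v_t,\nu)dt+\sigma(t,X_t,v_t,\nu)dB_t,& X_0&=x_0,\\
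dY_t&=-f(t,X_t,Y_t,Z_t,v_t,\nu)dt+Z_tdB_t,& Y_T&=\Phi(X_T,\nu),
\end{aligned}\right.\qquad \nu=P_{(X,Y,Z,v)},
\end{equation}
in arbitrary dimensions. Writing $\Theta=(X,Y,Z)$, we minimize
\begin{equation}\label{cost}
J(v,\Theta)=E\Big[\int_0^TL(t,\Theta_t,v_t,\nu)dt+\varphi(X_T,\nu)\Big]
\end{equation}
over all pairs $(v,\Theta)$ solving \eqref{state}, where $v$ takes its values in an arbitrary set $U\subset\R^\kappa$. Our main result, Theorem \ref{main}, gives for every optimal pair a nonzero solution $(\lambda,p,q,k)$ of an adjoint system, with $\lambda\ge0$, for which a pointwise inequality of Peng's type holds on all of $U$. Under (d) one has $\lambda=1$. To our knowledge the global principle is new even under (d), and the first order principle is new for \eqref{state} at this level of generality.

There are two difficulties. First, a perturbed control need not have a solution close to the optimal one, so there is no control-to-state map to differentiate. We show that the obstruction is finite-dimensional, and we cancel it by combining several variations. Second, the second order term is a quadratic form on the path space, and it involves the backward component. We compute it by spreading the spike over $[0,T]$ and identifying the stable limit of the rescaled perturbation.

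Several ingredients are borrowed. Spread spikes and finite codimension are classical in infinite-dimensional control \cite{LY}, and Brouwer's theorem is classical in multiplier rules \cite{Ha}. The shift in $z$ comes from \cite{Hu}. That expectations of the first variation are of lower order was observed in \cite{BDL,BLM}. Second order adjoint processes were defined by conditional expectations of quadratic forms in \cite{DM,FHT}. We work with bounded derivatives, so the quadratic generators of \cite{BLLW} are not covered. Nor do we treat pathwise delays, a pathwise dependence of $(b,\sigma)$ on $(Y_t,Z_t)$, or the laws of $Z_t$ and $v_t$ at a single time.

Section 2 fixes the notation and recalls the results we use. Section 3 shows that \eqref{state} is solvable for every control under mild assumptions. Section 4 contains the calculus on the space of measures. The SMP is proved in Section 5, and Section 6 gives a sufficient condition.

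\section{Preliminaries}

Let $B$ be a $d$-dimensional Brownian motion on $(\Omega,\mathcal F,P)$, with augmented filtration $\mathbb F=(\mathcal F_t)_{t\le T}$ and $\mathcal F=\mathcal F_T$. A tilde denotes an independent copy, and $\widetilde E$ integrates only the copy. We write $\theta=(x,y,z)\in\R^n\times\R^m\times\R^{m\times d}$. We fix $r\in(1,2]$ and regard $(X,Y,Z,v)$ as a random element of the separable Banach space
\[
\cK=C([0,T];\R^{n+m})\times L^r([0,T];\R^{m\times d})\times L^r([0,T];\R^\kappa).
\]
The space $\mathcal P_2(\cK)$ carries the Wasserstein distance $W_2$. Let $M^2$ denote the progressively measurable, $dt\,dP$-square integrable processes. For $\beta\ge2$ we use the following spaces and norms.
\begin{itemize}
\item $\bS$ is the Banach space of progressive processes $\vartheta=(\vartheta^x,\vartheta^y,\vartheta^z)$ with $(\vartheta^x,\vartheta^y)$ continuous and $\|\vartheta\|:=\|\vartheta\|_2<\infty$, where
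\[
\|\vartheta\|_\beta=\Big\|\sup_t|(\vartheta_t^x,\vartheta^y_t)|+\Big(\int_0^T|\vartheta^z_t|^2dt\Big)^{1/2}\Big\|_{L^\beta}.
\]
\item $\bG=M^2(\R^n)\times M^2(\R^{n\times d})\times M^2(\R^m)\times L^2(\mathcal F_T;\R^m)$ is the Hilbert space of forcing terms $g=(g^b,g^\sigma,g^f,g^\Phi)$. We put
\[
[g]_\beta=\Big\|\int_0^T(|g^b_t|+|g^f_t|)dt+\Big(\int_0^T|g_t^\sigma|^2dt\Big)^{1/2}+|g^\Phi|\Big\|_{L^\beta}.
\]
\item $\Uad$ is the set of progressive $U$-valued processes $v$ such that $\int_0^T|v_t|^2dt$ has moments of all orders. It carries the distance of $M^2$.
\end{itemize}
A pair $(v,\Theta)\in\Uad\times\bS$ solving \eqref{state} is \emph{admissible}. It is \emph{optimal} if it minimizes \eqref{cost} among admissible pairs.

The letter $\psi$ stands for any of the Borel functions $b,\sigma,f,\Phi,L,\varphi$. We write all of them as functions of $(t,\theta,a,\nu)$, with the understanding that $b,\sigma$ do not depend on $(y,z)$, and that $\Phi,\varphi$ depend only on $(x,\nu)$ and are evaluated at $t=T$.

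A decoupled FBSDE whose random coefficients are uniformly Lipschitz in $\theta$ and square integrable at $\theta=0$ has a unique solution $\Theta\in\bS$. If $\Theta'$ solves another such system, with coefficients $\psi'$ and the same initial point, then (see \cite[Chapters 3 and 4]{Z})
\begin{equation}\label{stab}
\|\Theta-\Theta'\|_\beta\le C_\beta\big[\big(\psi(\cdot,\Theta')-\psi'(\cdot,\Theta')\big)_{\psi=b,\sigma,f,\Phi}\big]_\beta .
\end{equation}
We denote by $\Theta^{v,\nu}$ the solution of the two equations in \eqref{state} when the measure $\nu$ is frozen.

We call a sequence of processes or random variables \emph{negligible} if it is uniformly bounded and tends to zero in measure. H\"older's inequality gives the following fact.
\begin{itemize}
\item[\bf(N)] Consider a sequence of forcing terms $g$ with components $\rho\vartheta+\delta\rho'$. Suppose that $\rho,\rho'$ are negligible, that $\|\vartheta\|_{2\beta}\le C\delta$, and that only $\vartheta^x$ enters $g^\sigma$ and $g^\Phi$. Then $[g]_\beta=o(\delta)$.
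\end{itemize}

We also need two known theorems.
\begin{itemize}
\item[\bf(T1)] (Jacod \cite[Theorem 2-1]{J}.) Let $N^i$ be continuous square integrable $\R^n$-valued $\mathbb F$-martingales, null at $0$. Suppose that $\langle N^i,B\rangle_t\to0$ and $\langle N^i\rangle_t\to\int_0^tc_sds$ in probability for every $t$, with $c$ progressive. Then $N^i$ converges stably in $C([0,T];\R^n)$ to a process $N$, defined on an extension of $\Omega$. Given $\mathcal F$, the process $N$ is centered Gaussian with independent increments, and $N_t$ has covariance $\int_0^tc_sds$. Stable convergence implies that $E[h(\cdot,N^i)]\to E[h(\cdot,N)]$ whenever $h(\omega,\cdot)$ is continuous, $h$ is measurable, and the $h(\cdot,N^i)$ are uniformly integrable \cite{JM}.
\item[\bf(T2)] (Grothendieck; see \cite{Pi}.) Let $Q$ be a bounded bilinear form on $C(I)$, with $I$ compact. There are probability measures $m_1,m_2$ on $I$ such that $|Q(h,h')|\le K_G\|Q\|\,|h|_{L^2(m_1)}|h'|_{L^2(m_2)}$, with $K_G$ universal. Hence $Q$ extends to bounded Borel functions, with norm at most $K_G\|Q\|$, and the extension is continuous under bounded pointwise convergence. We use this with $I=[0,T]\times\{1,\dots,n\}$.
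\end{itemize}

\section{Mean-field FBSDE: Existence for every control}

In \cite{BLLX} the control is kept out of the coefficients because the existence proof uses a Malliavin bound on $Z$. The next result follows their Schauder argument, with an approximation of the control in place of this bound. It is not needed for the SMP.

\begin{theorem}\label{exist}
Let $b,\sigma,f,\Phi$ be defined for all $a\in\R^\kappa$, Lipschitz in $(\theta,a)$ and bounded at $(\theta,a)=0$, uniformly in $(t,\nu)$. Suppose that they depend on $\nu$ only through the law of $(X,Y,v)$, and continuously for $W_2$. Then \eqref{state} has a solution $\Theta\in\bS$ for every $v\in\Uad$.
\end{theorem}

\begin{proof}
Here $\nu$ denotes a law of $(X,Y,v)$, and $\Xi^{v,\nu}=(X^{v,\nu},Y^{v,\nu})$.

\noindent\textbf{Step 1.} Let $v'=\sum_{i<l}\phi_i(B_{t_1},\dots,B_{t_i})\one_{(t_i,t_{i+1}]}$, with bounded Lipschitz $\R^\kappa$-valued functions $\phi_i$. For the enlarged forward state $\widehat X_t=(X_t,B_{t\wedge t_1},\dots,B_{t\wedge t_l})$, the frozen system has deterministic coefficients, whose Lipschitz and growth constants do not depend on $\nu$. Thus $Y^{v',\nu}_t=w(t,\widehat X_t)$, where $w$ is Lipschitz and of linear growth in space, uniformly in $(t,\nu)$; see \cite[Chapter 5]{Z}. Taking expectations in the backward equation started from $(t,x)$ gives $|w(t,x)-w(t',x)|\le C(1+|x|)|t-t'|^{1/2}$. Consequently, uniformly in $\nu$,
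\[
E\big[\sup_t|\Xi_t^{v',\nu}|^4\big]\le C_{v'},\qquad E\big[|\Xi_t^{v',\nu}-\Xi_s^{v',\nu}|^4\big]\le C_{v'}|t-s|^2.
\]
By Kolmogorov's criterion, the laws of the $\Xi^{v',\nu}$ form a relatively compact set for $W_2$.

\noindent\textbf{Step 2.} The processes $v'$ are dense in $M^2$, and \eqref{stab} gives $\sup_\nu\|\Theta^{v,\nu}-\Theta^{v',\nu}\|\le C\|v-v'\|_{M^2}$. So the laws of the $\Xi^{v,\nu}$ form a totally bounded set. The range of the map $\nu\mapsto P_{(\Xi^{v,\nu},v)}$ is therefore tight, with uniformly integrable second moments. Its closed convex hull is $W_2$-compact, and on this hull $W_2$ induces the weak topology. The map is continuous by \eqref{stab} and dominated convergence. The Schauder--Tychonoff theorem gives a fixed point.
\end{proof}

Uniqueness can fail. For example, the equation $dX_t=2\sin(E[X_1])dt+dB_t$, $X_0=0$, has three solutions on $[0,1]$.

\section{Derivatives with respect to a measure on the path space}

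We use the first order derivative of \cite[Section 4]{BLLX}; see also \cite{CD}.

\begin{definition}
A function $\Psi:\mathcal P_2(\cK)\to\R$ belongs to $C^1_b$ if there is a continuous function $\mathcal D\Psi$ such that
\[
\Psi(\nu')-\Psi(\nu)=\int_0^1\!\int_\cK\mathcal D\Psi(\nu+s(\nu'-\nu),\zeta)(\nu'-\nu)(d\zeta)ds,
\]
and the Fr\'echet derivative $\partial_\mu\Psi:=\partial_\zeta\mathcal D\Psi:\mathcal P_2(\cK)\times\cK\to\cK'$ exists and is bounded and continuous.

It belongs to $C_b^2$ if, moreover, $\partial_\mu\Psi$ is Fr\'echet differentiable in $\zeta$, each function $\langle\partial_\mu\Psi(\cdot,\zeta),h\rangle$ belongs to $C^1_b$, and the resulting bilinear forms $\partial_\zeta\partial_\mu\Psi(\nu,\zeta)$ and $\partial^2_\mu\Psi(\nu,\zeta,\zeta')$ are bounded and norm continuous.
\end{definition}

A function $\Psi\in C_b^1$ is $W_2$-Lipschitz. For $\xi,\chi\in L^2(\Omega;\cK)$ and $\xi_s=\xi+s\chi$, the definition gives
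\begin{equation}\label{chain}
\frac{d}{ds}\Psi(P_{\xi_s})=E\langle\partial_\mu\Psi(P_{\xi_s},\xi_s),\chi\rangle.
\end{equation}
Measurability and integrals of linear and bilinear forms are understood after evaluation at fixed vectors. Since $\cK$ is separable, their norms are measurable. By dominated convergence, if a measurable family in $C_b^i$ has uniformly bounded derivatives, then its integral against an integrable weight, when defined, lies in $C_b^i$ and can be differentiated under the integral sign.

\begin{lemma}\label{measure}
Let $\e\to0$ along a sequence, and let $\xi^\e=\xi+\sqrt\e\,\chi^\e+o(\sqrt\e)$ in $L^2(\Omega;\cK)$. Suppose that $\chi^\e$ is bounded in $L^4(\Omega;\cK)$ and that $(\xi,\chi^\e)$ converges in law to a pair $(\xi,\chi)$ with the same law as $(\xi,-\chi)$.

{\rm(i)} If $\Psi\in C^1_b$, then $\Psi(P_{\xi^\e})-\Psi(P_\xi)=o(\sqrt\e)$.

{\rm(ii)} If $\Psi\in C_b^2$, then
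\[
\Psi(P_{\xi^\e})-\Psi(P_\xi)-E\langle\partial_\mu\Psi(P_\xi,\xi),\xi^\e-\xi\rangle=\frac\e2E\big[\partial_\zeta\partial_\mu\Psi(P_\xi,\xi)(\chi^\e,\chi^\e)\big]+o(\e).
\]
\end{lemma}

\begin{proof}
By \eqref{chain} and bounded convergence, the difference in (i) equals $\sqrt\e E\langle\partial_\mu\Psi(P_\xi,\xi),\chi^\e\rangle+o(\sqrt\e)$. The expectation tends to $E\langle\partial_\mu\Psi(P_\xi,\xi),\chi\rangle$, which is zero by symmetry.

For (ii), put $h=(\xi^\e-\xi)/\sqrt\e$ and $\xi_s=\xi+s(\xi^\e-\xi)$. Differentiating \eqref{chain} once more, we write the left-hand side as
\[
\e\int_0^1(1-s)\Big\{E\big[\partial_\zeta\partial_\mu\Psi(P_{\xi_s},\xi_s)(h,h)\big]+E\widetilde E\big[\partial_\mu^2\Psi(P_{\xi_s},\xi_s,\widetilde\xi_s)(h,\widetilde h)\big]\Big\}ds.
\]
As the forms are bounded, replacing $h$ by $\chi^\e$ costs $o(\e)$. By continuity and the $L^4$ bound, so does replacing $\xi_s$ by $\xi$. The double expectation then converges to $E\widetilde E[\partial^2_\mu\Psi(P_\xi,\xi,\widetilde\xi)(\chi,\widetilde\chi)]$. This changes sign when $\chi$ is replaced by $-\chi$, so it is zero.
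\end{proof}

\section{Maximum principle for the controlled mean-field FBSDE}

In the following assumptions, \emph{regular} means bounded by a constant and, for each fixed $t$, jointly continuous in the other variables.
\begin{itemize}
\item[\bf(H1)] Each $\psi$ is continuous in $(\theta,a,\nu)$, differentiable in $\theta$ and of class $C_b^1$ in $\nu$. The derivatives $\psi_\theta$ and $\partial_\mu\psi$ are regular, and $|\psi(t,0,a,\delta_0)|\le C(1+|a|)$.
\item[\bf(H2)] $r<2$. Each $\psi$ is twice differentiable in $\theta$ and of class $C_b^2$ in $\nu$, and $\psi_\theta$ is of class $C^1_b$ in $\nu$. The derivatives $\psi_{\theta\theta}$, $\partial_\mu\psi_\theta$, $\partial_\zeta\partial_\mu\psi$ and $\partial_\mu^2\psi$ are regular.
\item[\bf(H3)] $U$ is convex, and each $\psi$ has a regular derivative $\psi_a$.
\end{itemize}
We always assume (H1). The global principle uses (H2), and the first order principle uses (H3) instead. For instance, (H1) and (H2) allow a smooth dependence on quantities such as
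\[
E\Big[\phi\Big(X_{\tau_1(t)},Y_{\tau_2(t)},\int_0^T\gamma(t,s)(\Theta_s,v_s)ds\Big)\Big],
\]
where $\phi\in C^2$ has bounded derivatives, $\gamma$ is a bounded matrix kernel and $\tau_1,\tau_2:[0,T]\to[0,T]$ are Borel maps.

We fix an admissible pair $(u,\Theta)$ and put $\xi=(\Theta,u)$ and $\mu=P_\xi$. Optimality is used only in Theorem \ref{main}. We write $\psi(t)$, $\psi_\theta(t)$, etc.\ for the values at $(t,\Theta_t,u_t,\mu)$, and
\[
\delta\psi(t,a)=\psi(t,\Theta_t,a,\mu)-\psi(t),\qquad
\psi_\mu(t)[\eta]=\widetilde E\langle\partial_\mu\psi(t,\Theta_t,u_t,\mu;\widetilde\xi),(\widetilde\eta,0)\rangle,\quad\eta\in\bS.
\]

We begin with the variational equation. For $g\in\bG$, let $\vartheta=\mathcal Sg\in\bS$ solve
\begin{equation}\label{lin}
\left\{\begin{aligned}
d\vartheta^x_t&=(b_x(t)\vartheta^x_t+g^b_t)dt+(\sigma_x(t)\vartheta_t^x+g_t^\sigma)dB_t,&\vartheta^x_0&=0,\\
d\vartheta^y_t&=-(f_\theta(t)\vartheta_t+g^f_t)dt+\vartheta^z_tdB_t,&\vartheta_T^y&=\Phi_x(T)\vartheta^x_T+g^\Phi.
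\end{aligned}\right.
\end{equation}
Define $\mathcal M:\bS\to\bG$ by $\mathcal M\eta=(\psi_\mu[\eta])_{\psi=b,\sigma,f,\Phi}$, and put $K=\mathcal S\mathcal M$. The \emph{homogeneous variational equation} of \eqref{state} is $\eta=K\eta$. We also put
\[
\fl(\eta)=E\Big[\int_0^TL_\theta(t)\eta_tdt+\varphi_x(T)\eta^x_T\Big],\qquad
\fl'(\eta)=E\Big[\int_0^TL_\mu(t)[\eta]dt+\varphi_\mu(T)[\eta]\Big],
\]
and define $A:\bS\to\R\times\bS$ by $A\eta=(\fl(K\eta)+\fl'(\eta),\,K\eta-\eta)$.

\begin{lemma}\label{fred}
The operator $I-K$ is Fredholm of index $0$, and $A$ is Fredholm of index $-1$.
\end{lemma}

\begin{proof}
Let $g^i\to0$ weakly in $\bG$. For each $(t,\omega)$, the map $g\mapsto\psi_\mu(t)[\mathcal Sg](\omega)$ is linear and has finite-dimensional range. Its norm is bounded uniformly in $(t,\omega)$. Hence $\mathcal M\mathcal Sg^i\to0$ pointwise and boundedly, and so in the norm of $\bG$. Since $\bG$ is a Hilbert space, $\mathcal M\mathcal S$ is compact. Thus $K^2=\mathcal S(\mathcal M\mathcal S)\mathcal M$ is compact.

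For $s\in[0,1]$, the operator $I+sK$ is then an inverse of $I-sK$ modulo compact operators. So $I-sK$ is Fredholm, and its index is constant in $s$, hence zero. Finally, $A$ differs from $(0,K-I)$ by an operator of rank at most one.
\end{proof}

It follows that the annihilator of the range of $A$,
\begin{equation}\label{ann}
\bA=\big\{\fm=(\lambda,\Lambda)\in\R\times\bS':\ \Lambda(\eta)=(\Lambda+\lambda\fl)(K\eta)+\lambda\fl'(\eta)\ \text{ for all }\eta\in\bS\big\},
\end{equation}
has finite and positive dimension. For $(v,\eta)\in\Uad\times\bS$ and $\nu=P_{(\eta,v)}$, we set
\[
F(v,\eta)=\Big(E\Big[\int_0^TL(t,\Theta_t^{v,\nu},v_t,\nu)dt+\varphi(X_T^{v,\nu},\nu)\Big]-J(u,\Theta),\ \ \Theta^{v,\nu}-\eta\Big)\in\R\times\bS.
\]
Thus $F(v,\eta)=(-s,0)$ means that $(v,\eta)$ is admissible with cost $J(u,\Theta)-s$. The next lemma is a Lyapunov--Schmidt reduction of this equation to finitely many scalar ones.

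\begin{lemma}\label{LS}
There is a continuous map $(v,\widehat\eta,s)\mapsto\eta\in\bS$, defined near $(u,\Theta,0)$ in $\Uad\times\bS\times\R$, such that:

{\rm(i)} $\|\eta-\widehat\eta\|\le C(\|F(v,\widehat\eta)\|+|s|)$;

{\rm(ii)} if $\langle\fm,F(v,\eta)\rangle+\lambda s=0$ for all $\fm=(\lambda,\Lambda)\in\bA$, then $F(v,\eta)=(-s,0)$.
\end{lemma}

\begin{proof}
\textbf{Step 1.} The map $F$ is continuous, by \eqref{stab}, the linear growth of the coefficients and Vitali's theorem. We claim that
\begin{equation}\label{strict}
F(v,\eta)-F(v,\eta')-A(\eta-\eta')=o(\|\eta-\eta'\|)\qquad\text{as }(v,\eta,\eta')\to(u,\Theta,\Theta).
\end{equation}
We argue along a sequence. Put $\delta=\|\eta-\eta'\|>0$, $\nu=P_{(\eta,v)}$, $\nu'=P_{(\eta',v)}$ and $\vartheta=\Theta^{v,\nu}-\Theta^{v,\nu'}$. Since $W_2(\nu,\nu')\le C\delta$, \eqref{stab} gives $\|\vartheta\|_4\le C\delta$. By \eqref{chain},
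\begin{equation}\label{dec}
\psi(t,\Theta_t^{v,\nu},v_t,\nu)-\psi(t,\Theta_t^{v,\nu'},v_t,\nu')=\psi_\theta(t)\vartheta_t+\psi_\mu(t)[\eta-\eta']+\rho_t\vartheta_t+\delta\rho_t'.
\end{equation}
Here $\rho_t=\int_0^1\psi_\theta(t,\Theta_t^{v,\nu'}+\tau\vartheta_t,v_t,\nu)d\tau-\psi_\theta(t)$ and, with $\xi_\tau=(\eta'+\tau(\eta-\eta'),v)$,
\[
|\rho'_t|^2\le C\int_0^1\widetilde E\big|\partial_\mu\psi(t,\Theta_t^{v,\nu'},v_t,P_{\xi_\tau};\widetilde\xi_\tau)-\partial_\mu\psi(t,\Theta_t,u_t,\mu;\widetilde\xi)\big|_{\cK'}^2d\tau.
\]
Both $\rho$ and $\rho'$ are negligible by (H1). So (N) and \eqref{stab} yield $\vartheta=K(\eta-\eta')+o(\delta)$ in $\bS$. Inserting this in \eqref{dec} for $\psi=L,\varphi$ proves \eqref{strict}.

\noindent\textbf{Step 2.} Let $\bS_0$ be a closed complement of $\ker A$, and $\mathbb V$ a finite-dimensional complement of the closed range of $A$. There is a bounded operator $\mathcal R:\R\times\bS\to\bS_0$ with kernel $\mathbb V$ and with $\mathcal RAh=h$ on $\bS_0$. By \eqref{strict} and $F(u,\Theta)=0$, the map
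\[
h\mapsto h-\mathcal R\big(F(v,\widehat\eta+h)+(s,0)\big)
\]
is a $\frac12$-contraction of a fixed small closed ball of $\bS_0$ into itself, for all $(v,\widehat\eta,s)$ near $(u,\Theta,0)$. Its fixed point $h$ is continuous in the parameters, and $\eta=\widehat\eta+h$ satisfies (i). Moreover, $F(v,\eta)+(s,0)\in\mathbb V$. Under the hypothesis of (ii) this vector also lies in the range of $A$, so it is zero.
\end{proof}

We now identify $\bA$ with the solutions of an adjoint system. Let $\lambda\in\R$ and $k\in M^2(\R^{n\times d})$. Let $p,q$ be adapted c\`adl\`ag processes in $\R^m$ and $\R^n$, with square integrable suprema. Define
\begin{equation}\label{ham}
\begin{aligned}
H(t,\theta,a,\nu)&=(q_t\cdot b+k_t\cdot\sigma+p_t\cdot f+\lambda L)(t,\theta,a,\nu),& G(x,\nu)&=(p_T\cdot\Phi+\lambda\varphi)(x,\nu),\\
\cH(\nu)&=E\Big[\int_0^TH(t,\Theta_t,u_t,\nu)dt+G(X_T,\nu)\Big],&\Gamma&=\partial_\mu\cH(\mu,\xi).
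\end{aligned}
\end{equation}
Then $\Gamma=(\Gamma^x,\Gamma^y,\Gamma^z,\Gamma^u)$ is a bounded random element of $\cK'$. Its first two components are measures on $[0,T]$, and the last two belong to $L^{r/(r-1)}\subset L^2$. Let $V^x,V^y$ be the dual optional projections of $\Gamma^x([0,\cdot])$ and $\Gamma^y([0,\cdot])$, including the mass at $0$. Let $\gamma_t^z=E[\Gamma^z_t|\mathcal F_t]$ and $\gamma^u_t=E[\Gamma^u_t|\mathcal F_t]$, in progressive versions. For $\eta\in\bS$ and $v\in M^2$ we then have
\begin{equation}\label{proj}
E\langle\Gamma,(\eta,v)\rangle=E\Big[\int_{[0,T]}(\eta_t^x\cdot dV^x_t+\eta^y_t\cdot dV_t^y)+\int_0^T(\gamma^z_t\cdot\eta^z_t+\gamma_t^u\cdot v_t)dt\Big].
\end{equation}
The \emph{adjoint system}, which is linear in $(\lambda,p,q,k)$, is
\begin{equation}\label{adj}
\left\{\begin{aligned}
p_t&=V^y_t+\int_0^tH_y(s)ds+\int_0^t(H_z(s)+\gamma^z_s)dB_s,\\
q_t&=G_x(X_T,\mu)+V^x_T-V^x_t+\int_t^TH_x(s)ds-\int_t^Tk_sdB_s.
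\end{aligned}\right.
\end{equation}

\begin{lemma}\label{dual}
The map $(\lambda,p,q,k)\mapsto\fm=(\lambda,\Lambda)$, with $\Lambda(\eta)=E\langle\Gamma,(\eta,0)\rangle$, is a linear bijection from the solutions of \eqref{adj} onto $\bA$. For each solution, $\sup_t(|p_t|+|q_t|)$ and $\int_0^T|k_t|^2dt$ have moments of all orders. Moreover, for $(v,\eta)\in\Uad\times\bS$, $\nu=P_{(\eta,v)}$ and $\Delta=\Theta^{v,\nu}-\Theta$,
\begin{equation}\label{id}
\langle\fm,F(v,\eta)\rangle=R_1+R_2+R_3+E\int_0^T\gamma_t^u\cdot(v_t-u_t)dt,
\end{equation}
where
\begin{align*}
R_1&=E\int_0^T\big\{H(t,\Theta_t+\Delta_t,v_t,\nu)-H(t,\Theta_t,u_t,\nu)-H_\theta(t)\cdot\Delta_t\big\}dt,\\
R_2&=E\big[G(X_T+\Delta_T^x,\nu)-G(X_T,\nu)-G_x(X_T,\mu)\cdot\Delta^x_T\big],\\
R_3&=\cH(\nu)-\cH(\mu)-E\langle\Gamma,(\eta,v)-\xi\rangle.
\end{align*}
\end{lemma}

\begin{proof}
\textbf{Step 1.} First regard $\lambda$ and a bounded $\Gamma$ as given data in \eqref{adj}. The variations of $V^x,V^y$ and the process $\int_0^\cdot|\gamma_t^z|^2dt$ are increasing processes whose mass on $[\tau,T]$ has a bounded conditional expectation, uniformly over stopping times $\tau$. By the energy inequality they have moments of all orders. Now $p-V^y$ solves a linear SDE, and then $(q+V^x,k)$ solves a linear BSDE, both with bounded coefficients. This gives a unique solution, with the stated moments.

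For $\vartheta=\mathcal Sg$, integration by parts gives
\begin{align*}
E[p_T\cdot\vartheta_T^y]&=E\int_{[0,T]}\vartheta^y\cdot dV^y+E\int_0^T\big\{\gamma^z\cdot\vartheta^z+\lambda L_y\vartheta^y+\lambda L_z\vartheta^z-p\cdot(f_x\vartheta^x+g^f)\big\}dt,\\
E[q_T\cdot\vartheta_T^x]&=-E\int_{[0,T]}\vartheta^x\cdot dV^x+E\int_0^T\big\{q\cdot g^b+k\cdot g^\sigma-p\cdot f_x\vartheta^x-\lambda L_x\vartheta^x\big\}dt.
\end{align*}
Since $q_T\cdot\vartheta^x_T=p_T\cdot(\vartheta_T^y-g^\Phi)+\lambda\varphi_x(T)\vartheta^x_T$, we obtain from \eqref{proj}
\begin{equation}\label{d1}
E\langle\Gamma,(\mathcal Sg,0)\rangle+\lambda\fl(\mathcal Sg)=\langle(q,k,p,p_T),g\rangle_\bG,\qquad g\in\bG.
\end{equation}

\noindent\textbf{Step 2.} For $\ell\in\bG$, define $\Gamma^{\lambda,\ell}$ by \eqref{ham} with $\ell$ in place of $(q,k,p,p_T)$. By Fubini's theorem,
\begin{equation}\label{d2}
E\langle\Gamma^{\lambda,\ell},(\eta,0)\rangle=\langle\ell,\mathcal M\eta\rangle_\bG+\lambda\fl'(\eta).
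\end{equation}
For a solution of \eqref{adj}, this identity and \eqref{d1} with $g=\mathcal M\eta$ show that $\fm\in\bA$. If $\fm=0$, then \eqref{d1} shows that the solution is zero.

Conversely, let $(\lambda,\Lambda)\in\bA$. By the Riesz theorem, $(\Lambda+\lambda\fl)(\mathcal Sg)=\langle\ell,g\rangle_\bG$ for some $\ell\in\bG$. Then \eqref{ann} and \eqref{d2} give $\Lambda(\eta)=E\langle\Gamma^{\lambda,\ell},(\eta,0)\rangle$. Apply Step 1 to the data $(\lambda,\Gamma^{\lambda,\ell})$. By \eqref{d1}, the resulting $(q,k,p,p_T)$ equals $\ell$. So we have a solution of \eqref{adj} whose image is $(\lambda,\Lambda)$.

\noindent\textbf{Step 3.} For all six coefficients put $g^\psi_t=\psi(t,\Theta_t+\Delta_t,v_t,\nu)-\psi(t)-\psi_\theta(t)\Delta_t$. Then $\Delta=\mathcal Sg$, and \eqref{d1} gives
\[
\langle\fm,F(v,\eta)\rangle=\langle(q,k,p,p_T),g\rangle_\bG+\lambda E\Big[\int_0^Tg^L_tdt+g^\varphi\Big]-\Lambda(\eta-\Theta).
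\]
The first two terms add up to $R_1+R_2+\cH(\nu)-\cH(\mu)$. Now \eqref{id} follows from \eqref{proj}.
\end{proof}

From now on we identify $\fm\in\bA$ with $(\lambda,p,q,k)$. We next define the second order adjoint process under (H2). Let $\nabla\Theta=(\nabla X,\nabla Y,\nabla Z)$ be such that, for $e\in\R^n$, the process $\nabla\Theta\,e$ solves \eqref{lin} with $g=0$ and initial condition $\vartheta^x_0=e$. The matrix $\nabla X_t$ is invertible, and its inverse also solves a linear SDE with bounded coefficients. Hence $\|\nabla\Theta\|_\beta<\infty$ and $\sup_t|\nabla X_t^{-1}|\in L^\beta$ for all $\beta$. For $h\in C([0,T];\R^n)$, put
\begin{equation}\label{Q}
Q(h)=\int_0^TH_{\theta\theta}(t)(\nabla\Theta_th_t)^2dt+G_{xx}(X_T,\mu)(\nabla X_Th_T)^2+\partial_\zeta\partial_\mu\cH(\mu,\xi)(\nabla\Theta h,0)^2,
\end{equation}
where a square means that the bilinear form is evaluated twice at the same vector. This is a random bounded quadratic form, whose norm has moments of all orders. We extend it by (T2). Define the symmetric matrix $\widehat Q_t$ by $e\cdot\widehat Q_te=Q(\one_{[t,T]}e)$. It is jointly measurable and linear in $\fm$, as one sees by approximating $\one_{[t,T]}$ pointwise by continuous functions. We set
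\[
\pi_t=\nabla Y_t\nabla X_t^{-1},\qquad \mathbf P_t=(\nabla X_t^{-1})^\top E[\widehat Q_t|\mathcal F_t]\,\nabla X_t^{-1},
\]
and
\begin{equation}\label{excess}
\begin{aligned}
\cE_0^\fm(t,a)&=H\big(t,X_t,Y_t,Z_t+\pi_t\delta\sigma(t,a),a,\mu\big)-H(t)-H_z(t)\cdot\pi_t\delta\sigma(t,a)+\gamma^u_t\cdot(a-u_t),\\
\cE^\fm(t,a)&=\cE_0^\fm(t,a)+\tfrac12\tr\big(\delta\sigma(t,a)^\top\mathbf P_t\,\delta\sigma(t,a)\big).
\end{aligned}
\end{equation}

We turn to the spike variations. Let $\mathcal V$ be the set of $v\in\Uad$ such that $|v_t|+|u_t|+|\Theta_t|$ is bounded on $\{(t,\omega):v_t\ne u_t\}$. For such $v$, the processes $v-u$ and $\delta\psi(\cdot,v)$ are bounded. Fix $v^1,\dots,v^l\in\mathcal V$ and let $\Sigma=\{\alpha\in\R_+^l:\sum_j\alpha_j=1\}$. For $\e\in(0,1)$, divide $[0,T]$ into cells $[t_i,t_{i+1})$ of equal length $\tau=\tau(\e)$. For $\alpha\in\Sigma$, put
\[
D_j=\bigcup_i\Big[t_i+\e\tau\sum_{j'<j}\alpha_{j'},\ t_i+\e\tau\sum_{j'\le j}\alpha_{j'}\Big),\qquad D=\bigcup_jD_j,\qquad\text{so that }|D|=\e T.
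\]
If $\phi$ is an integrable process and $\bar\phi$ is its average over each cell, then for all $\alpha$
\begin{equation}\label{avg}
E\Big[\sup_t\Big|\int_0^t\Big(\frac1\e\one_{D_j}-\alpha_j\Big)\phi_sds\Big|\Big]\le\frac1\e E\int_0^T|\phi_s-\bar\phi_s|ds+E\Big[\max_i\int_{t_i}^{t_{i+1}}|\phi_s|ds\Big].
\end{equation}
For fixed $\e$ the right-hand side tends to $0$ with $\tau$. We choose $\tau(\e)$ so that it is at most $\e$ for the finitely many processes
\[
c^j_t=\big(\nabla X_t^{-1}\delta\sigma(t,v^j_t)\big)\big(\nabla X_t^{-1}\delta\sigma(t,v^j_t)\big)^\top\quad\text{and}\quad\cE_0^\fm(t,v_t^j),
\]
where $j\le l$ and $\fm$ runs over a basis of $\bA$. Let $v^{\e,\alpha}$ equal $v^j$ on $D_j$ and $u$ off $D$, and set
\begin{equation}\label{hat}
N_t^{\e,\alpha}=\frac1{\sqrt\e}\int_0^t\nabla X_s^{-1}\delta\sigma(s,v_s^{\e,\alpha})dB_s,\qquad
\widehat\eta^{\e,\alpha}=\Theta+\sqrt\e\,\nabla\Theta N^{\e,\alpha}+\big(0,0,\pi\,\delta\sigma(\cdot,v^{\e,\alpha})\big).
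\end{equation}
By the Burkholder--Davis--Gundy inequality, $\sup_t|N_t^{\e,\alpha}|$ is bounded in every $L^\beta$. The pair $(v^{\e,\alpha},\widehat\eta^{\e,\alpha})\in\Uad\times\bS$ is continuous in $\alpha$, and it lies within $C\sqrt\e$ of $(u,\Theta)$.

In the next two lemmas $\e\to0$ along a sequence and $\alpha^\e\to\alpha$. We abbreviate the superscript $(\e,\alpha^\e)$ to $\e$. We have $\langle N^\e,B\rangle_t=O(\sqrt\e)$ in $L^1$, and \eqref{avg} gives $\langle N^\e\rangle_t\to\int_0^tc_sds$ in $L^1$, with $c=\sum_j\alpha_jc^j$. So (T1) applies, and we call the limit $N$.

\begin{lemma}\label{first}
Assume {\rm(H1)} and {\rm(H2)}. Let $\eta^\e\in\bS$ satisfy $\|\eta^\e-\widehat\eta^\e\|=o(\sqrt\e)$, and put $\nu^\e=P_{(\eta^\e,v^\e)}$. Then
\[
\|\Theta^{v^\e,\nu^\e}-\widehat\eta^\e\|_\beta=o(\sqrt\e)\quad\text{for all }\beta\ge2,\qquad\text{and}\qquad F(v^\e,\eta^\e)=o(\sqrt\e).
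\]
\end{lemma}

\begin{proof}
The $L^r$-norms of $v^\e-u$ and $\pi\delta\sigma(\cdot,v^\e)$ are at most $C(1+\sup_t|\pi_t|)\e^{1/r}$, and $r<2$. Hence, by (T1), Lemma \ref{measure} applies to $\xi^\e=(\eta^\e,v^\e)$ with
\begin{equation}\label{chi}
\chi^\e=(\nabla\Theta N^\e,0),\qquad\chi=(\nabla\Theta N,0).
\end{equation}
In particular $W_2(\nu^\e,\mu)\le C\sqrt\e$, so $|\psi(t,\Theta_t,v_t^\e,\nu^\e)-\psi(t)|\le C(\one_D(t)+\sqrt\e)$. By \eqref{stab}, $\Delta=\Theta^{v^\e,\nu^\e}-\Theta$ satisfies $\|\Delta\|_\beta\le C_\beta\sqrt\e$ for all $\beta$. We write
\begin{equation}\label{dec2}
\psi(t,\Theta_t+\Delta_t,v^\e_t,\nu^\e)-\psi(t)=\psi_\theta(t)\Delta_t+\delta\psi(t,v^\e_t)+\rho_t\Delta_t+\sqrt\e\rho'_t,
\end{equation}
where
\[
\rho_t=\int_0^1\psi_\theta(t,\Theta_t+s\Delta_t,v_t^\e,\nu^\e)ds-\psi_\theta(t),\qquad
\rho_t'=\frac{\psi(t,\Theta_t,v_t^\e,\nu^\e)-\psi(t,\Theta_t,v_t^\e,\mu)}{\sqrt\e}.
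\]
The sequence $\rho$ is negligible by (H1). So is $\rho'$: it is bounded, $v^\e=u$ off $D$, and Lemma \ref{measure}(i) applies to $\psi(t,\Theta_t(\omega),u_t(\omega),\cdot)$ for each $(t,\omega)$. The time integrals of $|\delta b|$, $|\delta f|$ and $|\delta L|$ are $O(\e)$. Thus (N) and \eqref{stab} give
\[
\|\Delta-\mathcal S(0,\delta\sigma(\cdot,v^\e),0,0)\|_\beta=o(\sqrt\e).
\]

On the other hand, apply It\^o's product rule to $\nabla XN^\e$ and $\nabla YN^\e$. It shows that $\widehat\eta^\e-\Theta=\mathcal S(g^b,\delta\sigma(\cdot,v^\e),g^f,0)$, where the bracket terms satisfy $|g^b_t|+|g^f_t|\le C\one_D(t)|\nabla\Theta_t||\nabla X_t^{-1}|$. Their time integral is at most
\[
C\sqrt\e\,\sup_t|\nabla X_t^{-1}|\Big(\int_D|\nabla\Theta_t|^2dt\Big)^{1/2},
\]
which is $o(\sqrt\e)$ in every $L^\beta$. This proves the first assertion, and it shows that the second component of $F(v^\e,\eta^\e)$ is $o(\sqrt\e)$.

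By \eqref{dec2} for $L$ and $\varphi$, the first component equals $\fl(\Delta)+o(\sqrt\e)=\sqrt\e\,\fl(\nabla\Theta N^\e)+o(\sqrt\e)$. Finally, $\fl(\nabla\Theta N^\e)\to0$ by (T1), because $N$ is conditionally centered.
\end{proof}

\begin{lemma}\label{second}
Under the assumptions of Lemma \ref{first}, for every $\fm\in\bA$,
\begin{equation}\label{limit}
\frac1\e\langle\fm,F(v^\e,\eta^\e)\rangle\longrightarrow\sum_{j=1}^l\alpha_jE\int_0^T\cE^\fm(t,v^j_t)dt.
\end{equation}
\end{lemma}

\begin{proof}
We expand the terms of \eqref{id}. By Lemma \ref{first},
\[
\Delta=\sqrt\e\,\vartheta^\e+(0,0,\pi\delta\sigma(\cdot,v^\e)),\qquad\vartheta^\e=\nabla\Theta N^\e+\varrho^\e,\qquad\|\varrho^\e\|_\beta\to0\ \text{ for all }\beta.
\]
Put $\bar w=|\lambda|+\sup_t|p_t|$ and $w_t=\bar w+|q_t|+|k_t|$. Both $\bar w$ and $\int_0^Tw_t^2dt$ have moments of all orders. Recall that $q$ and $k$ multiply only coefficients which do not depend on $(y,z)$.

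\noindent\textbf{Step 1: the term $R_1$ on $D$.} By Lipschitz continuity in $(\theta,\nu)$, the sum of the integrand of $R_1$ and $\gamma^u_t\cdot(v_t^\e-u_t)$ differs from $\cE_0^\fm(t,v_t^\e)$ by at most $C\sqrt\e\,e_t^\e$, where
\[
e^\e_t=w_t\big(1+\sup_s|\vartheta_s^{\e,x}|\big)+\bar w\big(|\nabla\Theta_t|\sup_s|N_s^\e|+|\varrho^\e_t|\big).
\]
Since $|D|\to0$, H\"older's inequality and dominated convergence give $E[(\int_D|e_t^\e|^2dt)^{1/2}]\to0$. Hence $\sqrt\e E\int_De_t^\e dt=o(\e)$. By \eqref{avg}, the part of $R_1$ over $D$ and the last term of \eqref{id} add up to
\begin{equation}\label{onD}
\e\sum_j\alpha_jE\int_0^T\cE_0^\fm(t,v^j_t)dt+o(\e).
\end{equation}

\noindent\textbf{Step 2: the term $R_1$ off $D$.} Here $v^\e=u$ and $\Delta=\sqrt\e\vartheta^\e$, so the integrand equals
\[
\sqrt\e\big(H_\theta(t,\Theta_t,u_t,\nu^\e)-H_\theta(t)\big)\cdot\vartheta_t^\e+\e\int_0^1(1-s)H_{\theta\theta}(t,\Theta_t+s\Delta_t,u_t,\nu^\e)(\vartheta^\e_t)^2ds.
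\]
By Lemma \ref{measure}(i), applied to $\psi_\theta$, the first term is bounded by $\e w_t\rho_t|\vartheta_t^\e|$ with $\rho$ negligible. Its integral is $o(\e)$ by the Cauchy--Schwarz inequality.

For the second term we use the bound
\[
|H_{\theta\theta}(\vartheta,\vartheta')|\le C\big(w_t|\vartheta^x||\vartheta'^x|+\bar w|\vartheta||\vartheta'|\big).
\]
It shows that replacing $\vartheta^\e$ by $\nabla\Theta N^\e$ costs $o(\e)$. We then replace the Hessian by $H_{\theta\theta}(t)$ and extend the integral to $[0,T]$. For another negligible $\rho$, the error is at most
\[
C\e E\Big[\sup_s|N_s^\e|^2\int_0^T(\rho_t+\one_D(t))\big(w_t|\nabla X_t|^2+\bar w|\nabla\Theta_t|^2\big)dt\Big].
\]
This is $o(\e)$, because the inner integral tends to $0$ in $L^2$ by dominated convergence. So this part of $R_1$ equals $\frac\e2E\int_0^TH_{\theta\theta}(t)(\nabla\Theta_tN_t^\e)^2dt+o(\e)$.

\noindent\textbf{Step 3: the terms $R_2$ and $R_3$.} The argument of Step 2 gives
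\[
R_2=\frac\e2E\big[G_{xx}(X_T,\mu)(\nabla X_TN_T^\e)^2\big]+o(\e).
\]
We apply Lemma \ref{measure}(ii) to $\cH$, with \eqref{chi}, to expand $R_3$. By \eqref{Q} and (T1), the contributions of Steps 2 and 3 add up to
\begin{equation}\label{offD}
\frac\e2E[Q(N^\e)]+o(\e)=\frac\e2E[Q(N)]+o(\e).
\end{equation}

\noindent\textbf{Step 4: computation of $E[Q(N)]$.} For a partition $(s_i)$ of $[0,T]$, let $N'=\sum_i(N_{s_{i+1}}-N_{s_i})\one_{[s_i,T]}$. Given $\mathcal F$, the increments are independent and centered, so
\[
E[Q(N')|\mathcal F]=\sum_i\int_{s_i}^{s_{i+1}}\tr(\widehat Q_{s_i}c_t)dt.
\]
Let the mesh tend to $0$. Then $N'\to N$ uniformly, with $\sup|N'|\le\sup|N|$. By (T2), $t\mapsto\widehat Q_t$ is bounded and left-continuous for each $\omega$. Therefore $E[Q(N)|\mathcal F]=\int_0^T\tr(\widehat Q_tc_t)dt$. Since $c$ is adapted,
\[
E[Q(N)]=\sum_j\alpha_jE\int_0^T\tr\big(\delta\sigma(t,v_t^j)^\top\mathbf P_t\,\delta\sigma(t,v^j_t)\big)dt.
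\]
Together with \eqref{onD} and \eqref{offD}, this proves \eqref{limit}.
\end{proof}

We can now state and prove the maximum principle.

\begin{theorem}\label{main}
Assume {\rm(H1)}, and let $(u,\Theta)$ be an optimal pair.

{\rm(i)} Under {\rm(H2)}, for an arbitrary set $U$, the adjoint system \eqref{adj} has a nonzero solution $(\lambda,p,q,k)$ with $\lambda\ge0$ such that, $dt\,dP$-a.e.\ and for all $a\in U$,
\begin{equation}\label{SMP}
\begin{aligned}
&H\big(t,X_t,Y_t,Z_t+\pi_t\delta\sigma(t,a),a,\mu\big)-H(t,X_t,Y_t,Z_t,u_t,\mu)-H_z(t)\cdot\pi_t\delta\sigma(t,a)\\
&\qquad+\gamma_t^u\cdot(a-u_t)+\tfrac12\tr\big(\delta\sigma(t,a)^\top\mathbf P_t\,\delta\sigma(t,a)\big)\ge0.
\end{aligned}
\end{equation}

{\rm(ii)} Under {\rm(H3)} instead of {\rm(H2)}, the same holds with \eqref{SMP} replaced by
\begin{equation}\label{SMP1}
(H_a(t)+\gamma^u_t)\cdot(a-u_t)\ge0.
\end{equation}

{\rm(iii)} If the homogeneous variational equation $\eta=K\eta$ has only the zero solution, then \eqref{adj} has exactly one solution with $\lambda=1$, and {\rm(i)} and {\rm(ii)} hold with this solution.
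\end{theorem}

\begin{proof}
We prove (i) in Steps 1 and 2. For $v\in\mathcal V$ and $s>0$, define a linear functional on $\bA$ by
\[
\omega_{v,s}(\fm)=E\int_0^T\cE^\fm(t,v_t)dt+\lambda s.
\]
Let $\mathcal C$ be the convex hull of these functionals in the finite-dimensional space $\bA'$.

\noindent\textbf{Step 1: $0$ is not an interior point of $\mathcal C$.} Suppose it is. Then $\mathcal C$ contains a simplex $\mathfrak S$ with $0$ in its interior. The vertices of $\mathfrak S$ are convex combinations of finitely many $\omega_{v^j,s_j}$, $1\le j\le l$. Hence there is an affine map $\alpha:\mathfrak S\to\Sigma$ such that $\sum_j\alpha_j(\varpi)\omega_{v^j,s_j}=\varpi$ for all $\varpi\in\mathfrak S$.

Consider the variations \eqref{hat} built from $v^1,\dots,v^l$, and put $s^\e(\varpi)=\e\sum_j\alpha_j(\varpi)s_j>0$. For small $\e$, Lemma \ref{LS} associates a process $\eta^\e(\varpi)$ with $(v^{\e,\alpha(\varpi)},\widehat\eta^{\e,\alpha(\varpi)},s^\e(\varpi))$. We obtain a continuous map $\phi_\e:\mathfrak S\to\bA'$,
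\[
\phi_\e(\varpi)(\fm)=\frac1\e\Big\{\big\langle\fm,F(v^{\e,\alpha(\varpi)},\eta^\e(\varpi))\big\rangle+\lambda s^\e(\varpi)\Big\}.
\]
Let $\e\to0$ along a sequence and $\varpi^\e\to\varpi$. Lemma \ref{first}, applied to $\widehat\eta^\e$ itself, gives $F(v^\e,\widehat\eta^\e)=o(\sqrt\e)$. By Lemma \ref{LS}(i), $\|\eta^\e(\varpi^\e)-\widehat\eta^\e\|=o(\sqrt\e)$. So Lemma \ref{second} applies and yields $\phi_\e(\varpi^\e)\to\varpi$. As $\mathfrak S$ is compact, $\phi_\e$ converges uniformly to the identity.

For small $\e$, the map $\varpi\mapsto\varpi-\phi_\e(\varpi)$ thus sends $\mathfrak S$ into itself. By Brouwer's theorem, $\phi_\e(\varpi)=0$ for some $\varpi$. By Lemma \ref{LS}(ii), the pair $(v^{\e,\alpha(\varpi)},\eta^\e(\varpi))$ is admissible and has cost $J(u,\Theta)-s^\e(\varpi)$. This contradicts optimality.

\noindent\textbf{Step 2: separation.} By Step 1 there is $\fm\in\bA\setminus\{0\}$ with $\omega_{v,s}(\fm)\ge0$ for all $v\in\mathcal V$ and $s>0$. By Lemma \ref{dual}, it is a nonzero solution of \eqref{adj}. Taking $v=u$ gives $\lambda\ge0$. Letting $s\downarrow0$ gives $E\int_0^T\cE^\fm(t,v_t)dt\ge0$ for all $v\in\mathcal V$.

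Fix $a\in U$ and $R>0$. Take $v_t=a$ on $\{\cE^\fm(t,a)<0,\ |u_t|+|\Theta_t|\le R\}$, and $v_t=u_t$ elsewhere. The inequality shows that this set is $dt\,dP$-null. Let $R\to\infty$, let $a$ run over a countable dense subset of $U$, and use the continuity of $\cE^\fm(t,\cdot)$. This proves \eqref{SMP}.

\noindent\textbf{Step 3: proof of (ii).} Redefine
\[
\cE^\fm(t,a)=(H_a(t)+\gamma_t^u)\cdot(a-u_t),\qquad v^{\e,\alpha}=u+\e\sum_j\alpha_j(v^j-u),\qquad\widehat\eta^{\e,\alpha}=\Theta.
\]
By \eqref{stab}, $F(v^\e,\Theta)=O(\e)$. So the processes given by Lemma \ref{LS} satisfy $\|\eta^\e-\Theta\|=O(\e)$, and $\|\Delta\|=O(\e)$ in \eqref{id}. Then $R_3=o(\e)$ by \eqref{chain}. The integrand of $R_1$ differs from $H_a(t)\cdot(v_t^\e-u_t)$ by at most $w_t\rho_t(|\Delta_t|+\e)$, with $\rho$ negligible, and the integral of this error is $o(\e)$. In the same way $R_2=o(\e)$. Thus \eqref{limit} holds again, and Steps 1 and 2 apply.

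\noindent\textbf{Step 4: proof of (iii).} If $I-K$ is injective, it is invertible by Lemma \ref{fred}. By \eqref{ann}, $\bA$ is then the line $\Lambda=\lambda(\fl K+\fl')(I-K)^{-1}$. Its nonzero elements have $\lambda\ne0$, and we divide by $\lambda$.
\end{proof}

\begin{corollary}\label{causal}
Suppose that at time $t$ the coefficients $b,\sigma$ depend on the law only through $P_{(X_{\cdot\wedge t},v)}$, and $f$ only through $P_{(X,Y_{\cdot\vee t},Z\one_{[t,T]},v)}$. Suppose also that $\Phi$ depends on it only through $P_{(X,v)}$. Then {\rm(i)} and {\rm(ii)} of Theorem \ref{main} hold with $\lambda=1$.
\end{corollary}

\begin{proof}
Let $\eta=K\eta$, and put
\[
a_1(t)=E\big[\sup_{s\le t}|\eta_s^x|^2\big],\qquad a_2(t)=E\Big[\sup_{s\ge t}|\eta^y_s|^2+\int_t^T|\eta_s^z|^2ds\Big].
\]
By \eqref{chain}, $b_\mu(t)[\eta]$ and $\sigma_\mu(t)[\eta]$ depend only on $\eta^x_{\cdot\wedge t}$, so their squares are at most $Ca_1(t)$. Hence $a_1(t)\le C\int_0^ta_1(s)ds$, and $\eta^x=0$. It follows that $\eta^y_T=0$ and $|f_\mu(t)[\eta]|^2\le Ca_2(t)$. The BSDE estimate on $[t,T]$ gives $a_2(t)\le C\int_t^Ta_2(s)ds$. So $\eta=0$, and Theorem \ref{main}(iii) applies.
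\end{proof}

\begin{remark}
The SMP of \cite{BLLX} is a special case of Corollary \ref{causal}, with $r=2$ and $H_a=0$. Their assumption (H5) gives (H1) and (H3), and their density assumption (H6) is not needed. When (H6) holds, $V^x$ and $V^y$ are absolutely continuous, \eqref{adj} becomes their adjoint system with $p$ replaced by $-p$, and $\gamma^u$ is their $\mathcal D_vH$. (In the second summand of their $(\partial_\mu\sigma)_1^*$, Fubini's theorem gives $\widetilde k_t$ where $\widetilde k_r$ is printed.) The recursive cost $J=Y_0$ is also covered, by taking $\varphi(\nu)=\int y_0\,d\nu$.
\end{remark}

\begin{example}
The case $\lambda=0$ cannot be excluded, even if the state equation is uniquely solvable for every control. Let $T=1$, $U=\{0,1\}$ or $U=[0,1]$, $f=\Phi=0$, and
\[
dX_t=(v_t+\sin E[X_1])dt+dB_t,\qquad X_0=0,\qquad J=E[X_1].
\]
The mean $\bar x=E[X_1]$ is the unique root of $\bar x-\sin\bar x=E\int_0^1v_tdt$. So $u=0$ is optimal. Here $\Gamma^x=c\,\delta_1$ with $c=E\int_0^1q_tdt$, and \eqref{adj} gives $q_t=\lambda+c$ for $t<1$. Integrating, we find $\lambda=0$. Condition \eqref{SMP} reads $ca\ge0$ and holds with $c=1$. The condition is still informative: for $U=\{-1,0,1\}$ no $c\ne0$ satisfies it, and indeed $u=0$ is then not optimal.
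\end{example}

\begin{example}
Condition \eqref{SMP} can exclude controls which satisfy \eqref{SMP1}, even for convex $U$. Let $T=1$, $U=[0,1]$, $dX_t=v_tdB_t$, $X_0=0$, $Y_t=E[X_1|\mathcal F_t]$, and
\[
J=E[\sin^2X_1-2\sin Y_{1/2}\sin X_1].
\]
Corollary \ref{causal} applies. At $u=0$ we have $\Gamma=0$ and $p=q=k=0$, so \eqref{SMP1} holds. However, $Q(h)=2h_1^2-4h_{1/2}h_1$, which gives $\mathbf P_t=-2$ for $t\le\frac12$. Thus \eqref{SMP} fails, and $u=0$ is not optimal. The sign is decided by the term which links $Y_{1/2}$ with $X_1$.
\end{example}

\section{A sufficient condition for optimality}

The identity \eqref{id} also extends the sufficient condition of \cite[Theorem 6.1]{BLLX} to the system \eqref{state}.

\begin{theorem}
Assume {\rm(H1)} and {\rm(H3)}. Let $(u,\Theta)$ be admissible, and let $(1,p,q,k)$ be a solution of \eqref{adj} satisfying \eqref{SMP1}. Suppose that, almost everywhere, the maps
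\[
(\theta,a,\zeta)\mapsto H(t,\theta,a,P_\zeta)\qquad\text{and}\qquad(x,\zeta)\mapsto G(x,P_\zeta),\qquad\zeta\in L^2(\widetilde\Omega;\cK),
\]
are convex. Then $(u,\Theta)$ is optimal.
\end{theorem}

\begin{proof}
Let $(v,\eta)$ be admissible and $\nu=P_{(\eta,v)}$. Then $F(v,\eta)=(J(v,\eta)-J(u,\Theta),0)$. The gradient inequalities for $H$ and $G$, together with Fubini's theorem, give
\[
R_1+R_2+\cH(\nu)-\cH(\mu)\ge E\int_0^TH_a(t)\cdot(v_t-u_t)dt+E\langle\Gamma,(\eta,v)-\xi\rangle.
\]
By \eqref{id} and \eqref{SMP1},
\[
J(v,\eta)-J(u,\Theta)\ge E\int_0^T(H_a(t)+\gamma^u_t)\cdot(v_t-u_t)dt\ge0.\qedhere
\]
\end{proof}

\begin{thebibliography}{99}
\small
\bibitem{BDL} R. Buckdahn, B. Djehiche, J. Li. A general stochastic maximum principle for SDEs of mean-field type. \emph{Appl. Math. Optim.}, 64, 197--216, 2011.
\bibitem{BLLX} R. Buckdahn, J. Li, J. Li, C. Xing. Path-depending controlled mean-field coupled forward-backward SDEs. The associated stochastic maximum principle. arXiv preprint, July 2023. Our references are to this version.
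\bibitem{BLLW} R. Buckdahn, J. Li, Y. Li, Y. Wang. A global stochastic maximum principle for mean-field forward-backward stochastic control systems with quadratic generators. arXiv:2404.06826, 2024.
\bibitem{BLM} R. Buckdahn, J. Li, J. Ma. A stochastic maximum principle for general mean-field systems. \emph{Appl. Math. Optim.}, 74, 507--534, 2016.
\bibitem{CD} R. Carmona, F. Delarue. \emph{Probabilistic Theory of Mean Field Games with Applications I}. Springer, 2018.
\bibitem{DM} K. Du, Q. Meng. A maximum principle for optimal control of stochastic evolution equations. \emph{SIAM J. Control Optim.}, 51, 2013.
\bibitem{FHT} M. Fuhrman, Y. Hu, G. Tessitore. Stochastic maximum principle for optimal control of SPDEs. \emph{Appl. Math. Optim.}, 68, 2013.
\bibitem{GMW} G. Guatteri, F. Masiero, L. Wessels. Peng's maximum principle for stochastic delay differential equations of mean-field type. arXiv:2512.00934.
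\bibitem{HMP} Y. Hafsi, S. Mekkaoui, H. Pham. Stochastic maximum principle for McKean--Vlasov control with discrete path dependence. arXiv:2609.04588, 2026.
\bibitem{Ha} H. Halkin. Implicit functions and optimization problems without continuous differentiability of the data. \emph{SIAM J. Control}, 12, 229--236, 1974.
\bibitem{HM} T. Hao, Q. Meng. A global maximum principle for optimal control of general mean-field forward-backward stochastic systems with jumps. \emph{ESAIM Control Optim. Calc. Var.}, 26, article 87, 2020.
\bibitem{Hu} M. Hu. Stochastic global maximum principle for optimization with recursive utilities. \emph{Probab. Uncertain. Quant. Risk}, 2, 2017.
\bibitem{HJX} M. Hu, S. Ji, X. Xue. A global stochastic maximum principle for fully coupled forward-backward stochastic systems. \emph{SIAM J. Control Optim.}, 56, 4309--4335, 2018.
\bibitem{J} J. Jacod. On continuous conditional Gaussian martingales and stable convergence in law. \emph{S\'eminaire de Probabilit\'es XXXI}, 232--246. Springer, 1997.
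\bibitem{JM} J. Jacod, J. M\'emin. Sur un type de convergence interm\'ediaire entre la convergence en loi et la convergence en probabilit\'e. \emph{S\'eminaire de Probabilit\'es XV}, 529--546. Springer, 1981.
\bibitem{LY} X. Li, J. Yong. \emph{Optimal Control Theory for Infinite Dimensional Systems}. Birkh\"auser, 1995.
\bibitem{P} S. Peng. A general stochastic maximum principle for optimal control problems. \emph{SIAM J. Control Optim.}, 28, 966--979, 1990.
\bibitem{Pi} G. Pisier. Grothendieck's theorem, past and present. \emph{Bull. Amer. Math. Soc.}, 49, 237--323, 2012.
\bibitem{SZ} A. S{\o}jmark, Z. Zhang. The mean-field control problem for heterogeneous forward-backward systems. arXiv:2602.17879, 2026.
\bibitem{SS} J. B. Spille, W. Stannat. A novel approach to Peng's maximum principle for McKean--Vlasov stochastic differential equations. arXiv:2602.12006, 2026.
\bibitem{Y} J. Yong. Optimality variational principle for controlled forward-backward stochastic differential equations with mixed initial-terminal conditions. \emph{SIAM J. Control Optim.}, 48, 4119--4156, 2010.
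\bibitem{Z} J. Zhang. \emph{Backward Stochastic Differential Equations: From Linear to Fully Nonlinear Theory}. Springer, 2017.
\end{thebibliography}
\end{document}
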